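\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[width=14cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Chebotar's theorem]
{A short proof of Chebotar's theorem on differential polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chebotar proved that homomorphic images of a differential polynomial ring
over a locally nilpotent ring contain no non-zero idempotents. We deduce
this directly from the binomial theorem, without any structure theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an associative ring, not necessarily with unity, and let $\delta$
be a derivation of $R$. The differential polynomial ring $R[X;\delta]$
consists of the polynomials in $X$ over $R$, multiplied according to the rule
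$Xa-aX=\delta(a)$, $a\in R$. The ring $R$ is locally nilpotent if each of its
finite subsets generates a nilpotent subring.

If $R$ is locally nilpotent and satisfies a polynomial identity, then
$R[X;\delta]$ is locally nilpotent as well \cite{BMS}. Without such an
identity it need not even be Jacobson radical, by an example of Smoktunowicz
and Ziembowski \cite{SZ}.

Greenfeld, Smoktunowicz and Ziembowski \cite{GSZ} asked whether, for locally
nilpotent $R$, a quotient of $R[X;\delta]$ can contain a non-zero idempotent.
The purpose of this note is to give an elementary proof of Chebotar's answer
\cite[Theorem 1]{C}:

\begin{theorem}[Chebotar]\label{T1}
If $R$ is a locally nilpotent ring and $\delta$ is any derivation of $R$,
then zero is the only idempotent in every homomorphic image of $R[X;\delta]$.
\end{theorem}

Equivalently, $R[X;\delta]$ is Behrens radical. Extensions to several
variables are due to Chen, Hagan and Wang \cite{CHW} and to Jin and Shin
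\cite{JS}.

The proof in \cite{C} passes to a subdirectly irreducible image, realizes $X$
in its Martindale ring of quotients, and represents a subalgebra by linear
transformations over the extended centroid. It then triangularizes a nilpotent
algebra, following Mesyan \cite{M}, and argues by induction along a chain of
subspaces, using a separate lemma on iterated commutators of an idempotent.
The proof in \cite{JS} needs only a finite chain of subspaces, but retains
the other steps.

We keep one idea from \cite{C}: since commutation with $X$ does not raise
degrees, for a polynomial of degree $n$ one should apply local nilpotence to
its coefficients and their first $n$ derivatives. Two changes make the rest
of the machinery unnecessary. First, we compute in the polynomial ring itself,
so $X$ never has to act on the image. Second, where \cite{C} expands $fX^k$
in iterated commutators of $f$ with $X$, we expand a single commutator in the
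products $fX^j$ and isolate the last term by an extremal choice. Idempotence
then plays no part until the final line.

\section{Results}

Throughout, $T=R[X;\delta]$. Let $R^{\#}$ be obtained by adjoining a unity to
$R$, and put $\delta(1)=0$. Then $T$ is an ideal of $R^{\#}[X;\delta]$, so
$X^it$ and $tX^i$ belong to $T$ for all $t\in T$ and $i\ge0$. Since
$aX=Xa-\delta(a)$, each element of $T$ can be written as $\sum_i X^ia_i$ with
$a_i\in R$.

Our only tool is the standard expansion of an iterated commutator.

\begin{lemma}\label{L1}
If $f=\sum_{i=0}^n X^ia_i$ with $a_i\in R$, then for every $k\ge0$
\[
\sum_{j=0}^k(-1)^j\binom{k}{j}X^{k-j}fX^j=\sum_{i=0}^n X^i\delta^k(a_i).
\]
\end{lemma}

\begin{proof}
The additive maps $\lambda(t)=Xt$ and $\rho(t)=tX$ of $T$ commute, so the
left side is $(\lambda-\rho)^k(f)$ by the binomial theorem. So is the right
side, because $(\lambda-\rho)(X^ia)=X^i\delta(a)$ for $a\in R$.
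\end{proof}

The next lemma is the main step. The ideal in it is not assumed to be closed
under multiplication by $X$.

\begin{lemma}\label{L2}
Let $R$ be locally nilpotent, let $I$ be an ideal of $T$, and let $f\in T$
satisfy $f^2\notin I$. Then there is $t\in T$ such that $ft\notin I$ and
$f^2t\in I$.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=0}^n X^ia_i$, put
$S=\{\delta^k(a_i): 0\le i,k\le n\}$, and consider the products
\begin{equation}\label{E}
fX^ks_1\cdots s_m \qquad (0\le k\le n,\quad m\ge1,\quad s_1,\ldots,s_m\in S).
\end{equation}
At least one of them lies outside $I$, since
$\sum_{i=0}^n fX^ia_i=f^2\notin I$. They all vanish for large $m$, since $S$
is a finite subset of $R$. Among the expressions \eqref{E} with value outside
$I$, we may therefore choose one with $m$ largest and, for this $m$, with $k$
smallest. Put $w=s_1\cdots s_m$. Multiplying the identity of Lemma~\ref{L1}
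by $f$ on the left and by $w$ on the right gives
\[
\sum_{j=0}^k(-1)^j\binom{k}{j}(fX^{k-j})(fX^jw)
=\sum_{i=0}^n fX^i\delta^k(a_i)w.
\]
Each term on the right has the form \eqref{E} with $m+1$ factors from $S$, so
it lies in $I$ by the choice of $m$. Each term on the left with $j<k$ lies in
$I$, because $fX^{k-j}\in T$ and, by the choice of $k$, $fX^jw\in I$. Hence
the remaining term $(-1)^kf^2X^kw$ lies in $I$ too. As $fX^kw\notin I$, we can
take $t=X^kw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $I$ is an ideal of $T$ and that $f+I$ is a non-zero idempotent of
$T/I$. Then $f^2\notin I$, so Lemma~\ref{L2} provides $t\in T$ with
$ft\notin I$ and $f^2t\in I$. This is impossible, since
$ft-f^2t=(f-f^2)t\in I$.
\end{proof}

\end{document}
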